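\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\MLP}{\mathsf{MLP}}
\newcommand{\cU}{\mathcal{U}}
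\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\vs}{\varsigma}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conn}{\vartheta_{\mathrm{GFF}}}

\begin{document}

\title[Connection probabilities by reorientation]{Connection probabilities of Gaussian free field level lines by reorientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karrila, Peltola~\&~Schoug expressed the connection probabilities of the level lines of a Gaussian free field (GFF), with boundary jumps of arbitrary valences, in terms of $c=1$ degenerate conformal blocks. We give a short proof of their theorem in full generality.

The main step shows directly that the probability of a link pattern, multiplied by the partition function of the field, does not depend on how the boundary data orients the links. This needs only Girsanov's theorem for one curve between neighboring points. The formula for unit valences follows because probabilities sum to one, and general valences are reached by a dimension count and a continuity argument. No theory of multiple SLE, no previously known connection probability, and no fusion result is assumed.
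\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

The Gaussian free field (GFF) in a planar domain is the Gaussian random distribution associated with the Dirichlet energy $\int|\nabla f(z)|^2\,\ud z$. It has no pointwise values, but it has level lines. These are variants of the Schramm-Loewner evolution $\mathrm{SLE}_4$, and the field jumps across them by $2\lambda$, where $\lambda\coloneqq\sqrt{\pi/8}$~\cite{Dub09b,SS13,WW17}.

When the boundary data is piecewise constant with values in $2\lambda\bZ$, the level lines join its jump points in a random planar pattern. The law of this pattern was found by Peltola~\&~Wu~\cite{PW19} for alternating data, and by Liu~\&~Wu~\cite{LW21} for general jumps $\pm2\lambda$ and for alternating jumps $\pm4\lambda$; see also~\cite{Kar26}. Karrila, Peltola~\&~Schoug~\cite{KPS26} recently treated jumps of all sizes, using the conformal blocks of~\cite{LPR25}. This article proves their main result (Theorem~\ref{thm:main}) from the basic properties of level lines, in three steps:
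\begin{itemize}[leftmargin=*]
\item for jumps $\pm2\lambda$, the weight of a pattern is the same for all boundary data that allow it (Theorem~\ref{thm:reorient});
\item the weights add up to the partition function, and this determines them (Corollary~\ref{cor:unfused});
\item the resulting formula stays valid when jumps of equal sign merge (Sections~\ref{subsec:fusion}--\ref{subsec:general}).
\end{itemize}

\subsection{Connection probabilities and conformal blocks}\label{subsec:statement}

Fix valences $\vs=(s_1,\ldots,s_p)\in\bZ_{>0}^p$ with sum $2N$, and a point $x$ of the chamber $\fX_p\coloneqq\{x\in\bR^p \mid x_1<\cdots<x_p\}$. Let $\MLP_\vs$ be the set of sequences $\beta=(\beta_0,\ldots,\beta_p)$ of nonnegative integers with $\beta_0=\beta_p=0$ whose steps $\beta(k)\coloneqq\beta_k-\beta_{k-1}$ satisfy $|\beta(k)|=s_k$. For $\beta\in\MLP_\vs$, let $\PR_\beta$ be the law of the GFF in the upper half-plane $\bH$ with boundary data $2\lambda\beta_k$ on $(x_k,x_{k+1})$, where $x_0=-\infty$ and $x_{p+1}=+\infty$. The associated partition function is
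\begin{align}\label{eq:U}
\cU_\beta(x)\coloneqq\prod_{1\le k<\ell\le p}(x_\ell-x_k)^{\frac12\beta(k)\beta(\ell)} .
\end{align}

The level lines whose heights are odd multiples of $\lambda$ form $N$ curves, of which $s_k$ have an endpoint at $x_k$. Their connectivity $\conn$ belongs to the set $\LP_\vs$ of $\vs$-valenced link patterns (Section~\ref{subsec:comb}). For $\alpha\in\LP_\vs$, put $M_{\beta,\alpha}=1$ if every link of $\alpha$ joins an upward jump of $\beta$ to a downward one, and $M_{\beta,\alpha}=0$ otherwise.

\begin{maintheorem}[\cite{KPS26}]\label{thm:main}
For all valences $\vs$, all boundary data $\beta\in\MLP_\vs$, and all $x\in\fX_p$,
\begin{align}\label{eq:main}
\PR_\beta[\conn=\alpha]=M_{\beta,\alpha}\,\frac{\cZ_\alpha(x)}{\cU_\beta(x)},\qquad\alpha\in\LP_\vs ,
\end{align}
with $\cZ_\alpha$ as in the following definition.
\end{maintheorem}

\begin{definition*}
The \emph{pure partition function} of $\alpha\in\LP_\vs$ is
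\begin{align}\label{eq:Z}
\cZ_\alpha\coloneqq\sum_{\gamma\in\LP_\vs,\;\alpha\preceq\gamma}(-1)^{|\alpha/\gamma|}\;\#\cC(\alpha/\gamma)\;\#[\gamma]\;\cU_\gamma .
\end{align}
Here $\alpha/\gamma$ is a skew Young diagram, $\cC(\alpha/\gamma)$ is its set of cover-inclusive Dyck tilings, and $[\gamma]$ is a set of Dyck paths, all recalled in Section~\ref{subsec:comb}. The conformal blocks $\cU_\gamma$ extend~\eqref{eq:U} to all $\gamma\in\LP_\vs$; see Definition~\ref{def:blocks}, and Remark~\ref{rem:normalization} for their normalization.
\end{definition*}

The proof of Theorem~\ref{thm:main} is completed in Section~\ref{subsec:general}.

\subsection{Reorientation of level lines}

When all valences equal one, both the boundary data and the link patterns are indexed by the set $\LP_N$ of Dyck paths with $2N$ steps. In this case we write $\PR^\xi_\sigma$ for the law of the field with data $\sigma$ and marked points $\xi$, and $\vartheta$ for the connectivity. The condition $M_{\sigma,\omega}=1$ says that $\sigma$ orients each link of $\omega$, from its upward jump to its downward jump. The key fact is that this orientation does not matter.

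\begin{maintheorem}[Reorientation]\label{thm:reorient}
If $\sigma,\tau,\omega\in\LP_N$ satisfy $M_{\sigma,\omega}=M_{\tau,\omega}=1$, then
\begin{align*}
\cU_\sigma(\xi)\,\PR^\xi_\sigma[\vartheta=\omega]=\cU_\tau(\xi)\,\PR^\xi_\tau[\vartheta=\omega],\qquad\xi\in\fX_{2N}.
\end{align*}
\end{maintheorem}

This identity is of course a consequence of~\eqref{eq:main}. Our contribution is to prove it first, without knowing either side, and to deduce~\eqref{eq:main} from it. Every pattern has a link between two neighbors. When the corresponding curve closes, $\cU_\sigma$ and $\cU_\tau$ have the same single singular factor, so their ratio converges and the link can be removed by induction. The other possible endpoints of the curve never need to be examined.

\subsection{Discussion}

The proof of Theorem~\ref{thm:main} in~\cite{KPS26} rests on the formula for unit valences and on two fusion results~\cite[Lemmas~2.6~\&~2.8]{KPS26}, whose proofs are deferred to a companion article building on~\cite{LPR25}. For unit valences, two approaches were available. The one in~\cite{PW19,LW21} uses the theory of multiple SLE pure partition functions to control a martingale up to the termination of a curve, wherever the curve ends. The shorter one in~\cite{Kar26} uses the uniqueness of global multiple SLEs~\cite{BPW21}, their Loewner description~\cite{PW19}, and a uniqueness lemma proved with H\"ormander's criterion.

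None of these results is used here. Apart from textbook material, we quote the standard properties of level lines (Proposition~\ref{prop:level}) and Kenyon~\&~Wilson's formula for the inverse of $M$ (Theorem~\ref{thm:KW}). Both also underlie the earlier proof. The second is needed only to write the entries of the inverse of a triangular matrix as the tiling numbers in~\eqref{eq:Z}.

Several of our ingredients come from earlier work. The change of measure between $\mathrm{SLE}_4(\underline\rho)$ processes is classical~\cite{SW05,Dub09b}, and the behavior of $\cU_\sigma$ when two neighbors merge appears in~\cite{KP16,PW19}. Laws of level lines and other local sets of fields with different means are compared in~\cite{ALS20,ALS22,LLW26}, and a ratio of explicit partition functions is followed along a prescribed crossing of an annulus in~\cite{HLW26}. Summing over compatible patterns and inverting $M$ is the method of~\cite{KW11} for double-dimers. Lemma~\ref{lem:continuity} is the antisymmetrization idea of~\cite{LPR25}, and Lemma~\ref{lem:regroup} is a form of the wedge-lifting symmetry of Dyck tilings in~\cite{KKP20}; we prove both directly. Finally, separating fused points by growing short initial segments is taken from~\cite[Section~3.2]{KPS26}, although we grow only one curve at a time.

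\medskip
\noindent\textbf{Organization of this article.}
Section~\ref{sec:prelim} fixes notation, constructs the conformal blocks, and states the quoted results. Section~\ref{sec:proofs} proves Theorem~\ref{thm:reorient} and then Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Sections~\ref{subsec:comb} and~\ref{subsec:blocks} define the terms of Equation~\eqref{eq:Z}. Sections~\ref{subsec:loewner} and~\ref{subsec:GFF} record what we need about Loewner chains and level lines.

\subsection{Combinatorial notation}\label{subsec:comb}

\subsubsection{Dyck paths and the incidence matrix}

Let $\LP_N$ be the set of planar pairings of $\{1,\ldots,2N\}$. We identify $\sigma\in\LP_N$ with the Dyck path $(\sigma_0,\ldots,\sigma_{2N})$ whose step $\sigma(i)\coloneqq\sigma_i-\sigma_{i-1}$ is $+1$ if $i$ is the left endpoint of a link, and $-1$ otherwise. Then
\begin{align*}
M_{\sigma,\omega}=\one\big\{\sigma(a)=-\sigma(b)\text{ for every link }\{a,b\}\in\omega\big\},\qquad\sigma,\omega\in\LP_N .
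\end{align*}
If steps are read as parentheses, $M_{\sigma,\omega}=1$ means that $\sigma$ arises from $\omega$ by reversing some matched pairs. This is the relation $\sigma\stackrel{()}{\leftarrow}\omega$ of~\cite{KW11,KKP20,KPS26}.

Write $\omega\preceq\sigma$ if $\omega_i\le\sigma_i$ for all $i$. The region between the two paths is then a skew Young diagram $\omega/\sigma$, made of $|\omega/\sigma|$ squares. A \emph{Dyck tile} is a ribbon of squares whose centers form a translated Dyck path. A tiling by Dyck tiles is \emph{cover-inclusive} if, whenever a tile has a square straight above a square of another tile, the horizontal extent of the first is contained in that of the second. The set of such tilings of $\omega/\sigma$ is $\cC(\omega/\sigma)$.

\begin{theorem}[{\cite[Theorem~1.5]{KW11}}]\label{thm:KW}
The matrix $M$ is unitriangular with respect to $\preceq$, and $M^{-1}_{\omega,\sigma}$ equals $(-1)^{|\omega/\sigma|}\,\#\cC(\omega/\sigma)$ if $\omega\preceq\sigma$, and zero otherwise.
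\end{theorem}

Let $\sgn(\sigma)\coloneqq\prod_{i\colon\sigma(i)=+1}(-1)^i$. Exchanging two adjacent opposite steps changes this sign, and adds or removes one square. Hence $(-1)^{|\omega/\sigma|}=\sgn(\omega)\,\sgn(\sigma)$ when $\omega\preceq\sigma$.

\subsubsection{Valenced link patterns}

Cut $\{1,\ldots,2N\}$ into consecutive \emph{blocks} $I_1,\ldots,I_p$ of sizes $s_1,\ldots,s_p$. A pattern $\alpha\in\LP_\vs$ is a planar multiset of $N$ links between distinct elements of $\{1,\ldots,p\}$, with $s_k$ links at $k$. Splitting each point $k$ into the block $I_k$ defines the \emph{unfusing} map $\imath$. It is a bijection from $\LP_\vs$ onto the set of patterns in $\LP_N$ with no link inside a block.

We identify $\beta\in\MLP_\vs$ with the element of $\LP_\vs$ for which all steps of $\imath(\beta)$ in $I_k$ have the sign of $\beta(k)$. Thus $M_{\beta,\alpha}=M_{\imath(\beta),\imath(\alpha)}$. For $\alpha,\gamma\in\LP_\vs$, the notations $\alpha\preceq\gamma$ and $\alpha/\gamma$ refer to $\imath(\alpha)$ and $\imath(\gamma)$.

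For $\gamma\in\LP_\vs$, let $[\gamma]$ be the set of paths obtained from $\imath(\gamma)$ by permuting steps within blocks. An up-step immediately followed by a down-step is a link, so in each block of $\imath(\gamma)$ the down-steps come first. This has two consequences:
\begin{itemize}[leftmargin=*]
\item every path in $[\gamma]$ lies weakly above $\imath(\gamma)$, so $[\gamma]\subset\LP_N$ (it is the set $\LP_{\ge_\vs\gamma}$ of~\cite{KPS26});
\item sorting the steps in each block recovers $\imath(\gamma)$ from any path in $[\gamma]$, so the sets $[\gamma]$ are pairwise disjoint.
\end{itemize}

\subsection{Conformal block functions}\label{subsec:blocks}

For $I\subset\{1,\ldots,2N\}$, let $\Delta_I(\xi)\coloneqq\prod_{i<k,\;i,k\in I}(\xi_k-\xi_i)$. Put $\Delta\coloneqq\Delta_{\{1,\ldots,2N\}}$ and $\Delta_\vs\coloneqq\Delta_{I_1}\cdots\Delta_{I_p}$. For $\sigma\in\LP_N$, the function~\eqref{eq:U} on $\fX_{2N}$ is
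\begin{align*}
\cU_\sigma=\Delta^{-1/2}\,\cP_\sigma,\qquad\text{where}\quad\cP_\sigma\coloneqq\Delta_{\{i\colon\sigma(i)=+1\}}\;\Delta_{\{i\colon\sigma(i)=-1\}}
\end{align*}
is a Specht polynomial. For $\gamma\in\LP_\vs$, define a row vector $v_\gamma\in\bR^{\LP_N}$ and a function $\cV_\gamma$ by
\begin{align}\label{eq:V}
v_\gamma(\sigma)\coloneqq\sgn(\imath(\gamma))\,\sgn(\sigma)\,\one\{\sigma\in[\gamma]\},\qquad
\cV_\gamma\coloneqq\sum_{\sigma\in\LP_N}v_\gamma(\sigma)\,\cU_\sigma .
\end{align}
Let $\fY_\vs\supset\fX_{2N}$ be the set of $\xi_1\le\cdots\le\xi_{2N}$ in which coordinates from different blocks are distinct. For $x\in\fX_p$, let $x^\vs\in\fY_\vs$ be the point whose coordinates in $I_k$ all equal $x_k$.

\begin{lemma}\label{lem:continuity}
For each $\gamma\in\LP_\vs$, the function $\Delta_\vs^{-1/2}\,\cV_\gamma$ extends continuously from $\fX_{2N}$ to $\fY_\vs$.
\end{lemma}

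\begin{proof}
Let $Q\coloneqq\sum_\sigma v_\gamma(\sigma)\cP_\sigma$, and exchange two variables $\xi_i,\xi_{i+1}$ of one block. If $\sigma(i)=\sigma(i+1)$, then $\cP_\sigma$ changes sign. Otherwise, for $\sigma\in[\gamma]$, it becomes $\cP_{\sigma'}$, where $\sigma'\in[\gamma]$ has these two steps exchanged and $v_\gamma(\sigma')=-v_\gamma(\sigma)$. So $Q$ is antisymmetric in the variables of each block, and $Q/\Delta_\vs$ is a polynomial. Now
\begin{align*}
\Delta_\vs^{-1/2}\,\cV_\gamma=(Q/\Delta_\vs)\,(\Delta/\Delta_\vs)^{-1/2},
\end{align*}
and the polynomial $\Delta/\Delta_\vs$ is positive on $\fY_\vs$.
\end{proof}

\begin{definition}\label{def:blocks}
The \emph{conformal block function} of $\gamma\in\LP_\vs$ is
\begin{align*}
\cU_\gamma(x)\coloneqq\frac1{\#[\gamma]}\,\lim_{\xi\to x^\vs}\frac{\cV_\gamma(\xi)}{\Delta_\vs(\xi)^{1/2}},\qquad x\in\fX_p .
\end{align*}
\end{definition}

If $\beta\in\MLP_\vs$ and $\sigma=\imath(\beta)$, then $[\beta]=\{\sigma\}$, and
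\begin{align}\label{eq:sloped}
\frac{\cV_\beta(\xi)}{\Delta_\vs(\xi)^{1/2}}=\frac{\cU_\sigma(\xi)}{\Delta_\vs(\xi)^{1/2}}
=\prod_{\substack{i<k\\ \text{in different blocks}}}(\xi_k-\xi_i)^{\frac12\sigma(i)\sigma(k)} .
\end{align}
This product is positive on $\fY_\vs$ and equals~\eqref{eq:U} at $x^\vs$, so the two definitions of $\cU_\beta$ agree.

\begin{remark}\label{rem:normalization}
Averaging over $[\gamma]$ amounts to applying the idempotent antisymmetrizer of~\cite{LPR25} to $\cP_{\imath(\gamma)}$. In~\cite[Definition~2.7]{KPS26} the limit is printed without the prefactor $1/\#[\gamma]$. With that convention, the factor $\#[\gamma]$ has to be deleted from~\eqref{eq:Z}, which gives the same $\cZ_\alpha$ as here. For example, take $\vs=(1,1,2,1,1)$, $\beta=(0,1,0,2,1,0)$, and $\alpha=\{\{1,5\},\{2,3\},\{3,4\}\}$. The only term in~\eqref{eq:Z} is $\gamma=\alpha$, with $\#[\alpha]=2$, and
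\begin{align*}
\frac{\cZ_\alpha(x)}{\cU_\beta(x)}=\frac{(x_2-x_1)(x_3-x_2)(x_4-x_3)(x_5-x_3)}{(x_3-x_1)(x_4-x_2)(x_5-x_2)}\,\sum_{k\ne3}\frac1{|x_k-x_3|}.
\end{align*}
This tends to $1$ as $x_2\to x_3$, so with a further factor $2$ it could not be a probability.
\end{remark}

\subsection{Loewner evolution}\label{subsec:loewner}

Fix $\xi_1\le\cdots\le\xi_{2N}$ and an index $j$. By a \emph{chord} we mean a simple curve $\eta\colon[0,T]\to\overline\bH$ from $\xi_j$ to a marked point different from $\xi_j$, which meets $\bR$ only at its endpoints and is parametrized by half-plane capacity. Let $g_t$ be its Loewner maps and $W$ its driving function, so that $\partial_tg_t(z)=2/(g_t(z)-W(t))$. For $t<T$, set
\begin{align*}
X_j(t)\coloneqq W(t),\qquad X_i(t)\coloneqq g_t(\xi_i^-)\ \text{ for }i<j,\qquad X_i(t)\coloneqq g_t(\xi_i^+)\ \text{ for }i>j,
\end{align*}
where the one-sided limits matter only if $\xi_i=\xi_j$. Every chord has the following elementary properties (see~\cite[Section~4.1]{Law05} for background).
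\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item\label{L1} We have $X(0)=\xi$, and $X$ extends to a continuous function on $[0,T]$.
\item\label{L2} For $0<t<T$, the vector $X(t)$ is weakly increasing, $X_j(t)$ differs from all other coordinates, and $\xi_i<\xi_k$ implies $X_i(t)<X_k(t)$.
\item\label{L3} If $\xi\in\fX_{2N}$, then $X_i(T)=X_j(T)$ exactly when $\xi_i$ lies in the closed interval between the endpoints of $\eta$. The other coordinates of $X(T)$ are the distinct points $g_T(\xi_i)$.
\end{enumerate}

\subsection{Gaussian free field and level lines}\label{subsec:GFF}

Let $\sigma\in\LP_N$, and let $\xi_1\le\cdots\le\xi_{2N}$ be such that $\xi_i=\xi_{i+1}$ only if $\sigma(i)=\sigma(i+1)$. Denote by $\PR^\xi_\sigma$ the law of $\Psi=\Phi+u$, where $\Phi$ is a zero-boundary GFF in $\bH$ and $u$ is the bounded harmonic function with boundary values
\begin{align*}
u(y)=2\lambda\sum_{i\colon\xi_i<y}\sigma(i),\qquad y\in\bR .
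\end{align*}
Let $\eta_i$ be the level line from $\xi_i$ along which $\Psi$ has the value $2\lambda\sigma_{i-1}$ on the left and $2\lambda\sigma_i$ on the right, run until its continuation threshold. (If $\sigma(i)=-1$, it is a level line of $-\Psi$.)

When an index $j$ is fixed, a hat denotes deletion of the indices $j$ and $j+1$. We apply it to coordinates of a vector, to a link $\{j,j+1\}$ of a pattern, and to two opposite steps of a Dyck path. In the last two cases the result belongs to $\LP_{N-1}$.

\begin{proposition}[Standard properties of level lines, \cite{SS13,WW17}]\label{prop:level}
The following hold under $\PR^\xi_\sigma$, where $X$ and $T$ refer to the curve $\eta_j$ for any fixed $j$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item\label{it:pattern} \textnormal{\textbf{Connectivity.}} Almost surely, each $\eta_i$ is a chord determined by $\Psi$, and curves leaving the same point are ordered from left to right by their indices. There is a random $\vartheta\in\LP_N$ with $M_{\sigma,\vartheta}=1$ such that $\eta_b$ is the reversal of $\eta_a$ for each $\{a,b\}\in\vartheta$, and curves of different links are disjoint in $\bH$.

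\item\label{it:law} \textnormal{\textbf{Law of one curve.}} If $\xi\in\fX_{2N}$, then $\eta_j$ is an $\mathrm{SLE}_4(\underline\rho)$ with weight $2\sigma(i)\sigma(j)$ at $\xi_i$. That is, for $t<T$ and a standard Brownian motion $B$,
\begin{align}\label{eq:SDE}
\ud X_j=2\,\ud B+4b_\sigma\,\ud t,\qquad\ud X_i=\frac{2\,\ud t}{X_i-X_j}\quad(i\ne j),\qquad
b_\sigma\coloneqq\frac12\sum_{i\ne j}\frac{\sigma(i)\sigma(j)}{X_j-X_i}.
\end{align}

\item\label{it:markov} \textnormal{\textbf{Domain Markov property.}} If $S<T$ is a stopping time for $\eta_j$, then the conditional law of $\vartheta$ given $\eta_j[0,S]$ is its law under $\PR_\sigma^{X(S)}$. If $\xi\in\fX_{2N}$ and $N\ge2$, then on the event that $\eta_j$ ends at $\xi_{j+1}$, the conditional law of $\hat\vartheta$ given $\eta_j$ is the law of the connectivity under $\PR_{\hat\sigma}^{\hat X(T)}$.
\end{enumerate}
\end{proposition}

Item~\ref{it:pattern} is what makes the connectivity well defined. It collects the measurability, continuity, interaction, and reversal properties in~\cite[Section~1.1]{WW17}; no boundary interval is hit, since the boundary values differ from the height of each line by at least $\lambda$ (see also~\cite[Lemma~15]{Dub09a} and~\cite[Section~4]{LW21}). Item~\ref{it:law} is the coupling~\cite[Theorem~1.1.1]{WW17}. Item~\ref{it:markov} is the Markov property in that coupling: after mapping out the explored curve, the field is a GFF with the indicated boundary data, and the remaining curves are its level lines, by the union property of local sets~\cite[Section~3]{SS13} and~\cite[Theorem~1.1.2]{WW17}.

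In this notation, the objects of Theorem~\ref{thm:main} are
\begin{align}\label{eq:dictionary}
\PR_\beta=\PR^{x^\vs}_{\imath(\beta)}\qquad\text{and}\qquad\imath(\conn)=\vartheta .
\end{align}

\section{Reorientation, fusion, and connection probabilities}\label{sec:proofs}

We prove Theorem~\ref{thm:reorient} in Section~\ref{subsec:reorient} and deduce the formula for unit valences in Section~\ref{subsec:unfused}. Section~\ref{subsec:fusion} computes the limit of this formula as points merge, and Section~\ref{subsec:general} identifies the limit with the desired probability.

\subsection{Changing the boundary data (Theorem~\ref{thm:reorient})}\label{subsec:reorient}

Fix $N\ge2$, $\xi\in\fX_{2N}$, and $j<2N$. Let $\mu_\sigma$ be the law of $\eta_j$ under $\PR^\xi_\sigma$, a measure on chords from $\xi_j$. Let $E$ be the set of chords that end at $\xi_{j+1}$.

\begin{lemma}\label{lem:onecurve}
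The measure
\begin{align}\label{eq:nu}
\ud\nu\coloneqq\one_E\,\frac{\cU_\sigma(\xi)}{\cU_{\hat\sigma}(\hat X(T))}\,\ud\mu_\sigma
\end{align}
is the same for all $\sigma\in\LP_N$ with $\sigma(j)=-\sigma(j+1)$.
\end{lemma}

\begin{proof}
Let $\sigma,\tau$ be two such paths, and put $R(t)\coloneqq\cU_\tau(X(t))/\cU_\sigma(X(t))$ for $t<T$. We first recall why $R$ is the density process. Work under $\mu_\sigma$ and write $y_i\coloneqq X_j-X_i$. For distinct $i,k\ne j$, It\^o's formula and~\eqref{eq:SDE} give
\begin{align*}
\ud\log|y_i|=\frac{\ud X_j}{y_i},\qquad\ud\log|X_k-X_i|=-\frac{2\,\ud t}{y_iy_k}.
\end{align*}
Summing with the exponents of $\cU_\tau$, we get
\begin{align*}
\ud\log\cU_\tau(X)=b_\tau\,\ud X_j-\sum_{\substack{i<k\\ i,k\ne j}}\frac{\tau(i)\tau(k)}{y_iy_k}\,\ud t
=b_\tau\,\ud X_j-2b_\tau^2\,\ud t+\frac12\sum_{i\ne j}\frac{\ud t}{y_i^2},
\end{align*}
and likewise for $\cU_\sigma$. The last term is common to both, so
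\begin{align*}
\ud\log R=2(b_\tau-b_\sigma)\,\ud B-2(b_\tau-b_\sigma)^2\,\ud t .
\end{align*}
Thus $R/R(0)$ is the exponential local martingale that changes the drift $4b_\sigma$ into $4b_\tau$.

Let $T_n$ be the minimum of $n$ and the first time when two coordinates of $X$ are within distance $1/n$. By \ref{L1}--\ref{L3}, we have $T_n<T$ and $T_n\uparrow T$. Hence the sigma-algebras $\cF_n$ generated by the chord up to time $T_n$ together generate that of the whole chord. Up to time $T_n$, the coefficients in~\eqref{eq:SDE} are bounded and Lipschitz. By Girsanov's theorem, $\mu_\tau$ therefore has density $R(T_n)/R(0)$ with respect to $\mu_\sigma$ on $\cF_n$. The Lebesgue decomposition along a filtration~\cite[Theorem~4.3.5]{Dur19} now gives, for every measurable set $A$ of chords,
\begin{align}\label{eq:lebesgue}
\mu_\tau[A]=\int_AL\,\ud\mu_\sigma+\mu_\tau\big[A\cap\{L=\infty\}\big],\qquad
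L\coloneqq\limsup_{n\to\infty}\frac{R(T_n)}{R(0)} .
\end{align}

It remains to find $L$ on $E$. Since $\sigma(j)=-\sigma(j+1)$,
\begin{align*}
(X_{j+1}-X_j)^{1/2}\;\cU_\sigma(X)=\cU_{\hat\sigma}(\hat X)\prod_{i\ne j,j+1}\bigg|\frac{X_i-X_j}{X_i-X_{j+1}}\bigg|^{\frac12\sigma(i)\sigma(j)} .
\end{align*}
For every chord in $E$, the product tends to $1$ as $t\uparrow T$, and $\hat X(T)\in\fX_{2N-2}$, by \ref{L1} and~\ref{L3}. The same applies to $\tau$. Consequently,
\begin{align*}
L=\frac{\cU_\sigma(\xi)}{\cU_\tau(\xi)}\;\frac{\cU_{\hat\tau}(\hat X(T))}{\cU_{\hat\sigma}(\hat X(T))}<\infty\qquad\text{everywhere on }E .
\end{align*}
Taking $A\subset E$ in~\eqref{eq:lebesgue} yields $\one_E\,\ud\mu_\tau=\one_E\,L\,\ud\mu_\sigma$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reorient}]
We use induction on $N$. If $N=1$, then $\sigma=\tau$. If $N\ge2$, choose a link $\{j,j+1\}\in\omega$, which exists by planarity. Both $\sigma$ and $\tau$ have opposite steps at $j$ and $j+1$, and $M_{\hat\sigma,\hat\omega}=M_{\hat\tau,\hat\omega}=1$. By Proposition~\ref{prop:level}\ref{it:markov} and~\eqref{eq:nu},
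\begin{align*}
\cU_\sigma(\xi)\,\PR^\xi_\sigma[\vartheta=\omega]
=\cU_\sigma(\xi)\int_E\PR_{\hat\sigma}^{\hat X(T)}[\vartheta=\hat\omega]\,\ud\mu_\sigma
=\int\cU_{\hat\sigma}(\hat X(T))\;\PR_{\hat\sigma}^{\hat X(T)}[\vartheta=\hat\omega]\,\ud\nu .
\end{align*}
When $\sigma$ is replaced by $\tau$, the last integrand is unchanged by the induction hypothesis, and $\nu$ is unchanged by Lemma~\ref{lem:onecurve}.
\end{proof}

\subsection{Connection probabilities for unit valences}\label{subsec:unfused}

By Theorem~\ref{thm:KW}, for unit valences the definition~\eqref{eq:Z} reads
\begin{align}\label{eq:Zunfused}
\cZ_\omega=\sum_{\sigma\in\LP_N}M^{-1}_{\omega,\sigma}\,\cU_\sigma,\qquad\omega\in\LP_N .
\end{align}
We can now recover the formulas of~\cite[Theorem~1.4]{PW19} and~\cite[Theorem~4.1]{LW21}.

\begin{corollary}\label{cor:unfused}
For $\sigma,\omega\in\LP_N$ and $\xi\in\fX_{2N}$, we have $\PR^\xi_\sigma[\vartheta=\omega]=M_{\sigma,\omega}\,\cZ_\omega(\xi)/\cU_\sigma(\xi)$.
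\end{corollary}

\begin{proof}
Put $z_\omega\coloneqq\cU_\omega(\xi)\,\PR^\xi_\omega[\vartheta=\omega]$. Then $\cU_\sigma(\xi)\,\PR^\xi_\sigma[\vartheta=\omega]=M_{\sigma,\omega}\,z_\omega$. Indeed, if $M_{\sigma,\omega}=1$ this is Theorem~\ref{thm:reorient} with $\tau=\omega$, and otherwise both sides vanish by Proposition~\ref{prop:level}\ref{it:pattern}. Summing over $\omega$ gives $\cU_\sigma(\xi)=\sum_\omega M_{\sigma,\omega}\,z_\omega$ for every $\sigma\in\LP_N$. Hence $z_\omega=\cZ_\omega(\xi)$ by~\eqref{eq:Zunfused}.
\end{proof}

\subsection{Fusion of pure partition functions}\label{subsec:fusion}

The terms of~\eqref{eq:Zunfused} can be grouped into the functions $\cV_\gamma$ when $\omega$ has no link inside a block.

\begin{lemma}\label{lem:regroup}
For each $\alpha\in\LP_\vs$, we have
\begin{align}\label{eq:regroup}
\cZ_{\imath(\alpha)}=\sum_{\gamma\in\LP_\vs}M^{-1}_{\imath(\alpha),\imath(\gamma)}\,\cV_\gamma .
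\end{align}
In particular, $\Delta_\vs^{-1/2}\,\cZ_{\imath(\alpha)}$ extends continuously to $\fY_\vs$, with value $\cZ_\alpha(x)$ at $x^\vs$.
\end{lemma}

\begin{proof}
Consider the space of row vectors
\begin{align*}
H\coloneqq\big\{v\in\bR^{\LP_N}\;\big|\;(vM)_\omega=0\text{ for all }\omega\notin\imath(\LP_\vs)\big\}.
\end{align*}
It has dimension $\#\LP_\vs$, because $M$ is invertible. We claim that it contains the vectors $v_\gamma$ of~\eqref{eq:V}. If $\omega\notin\imath(\LP_\vs)$, then $\omega$ has a link inside a block, and by planarity it has such a link of the form $\{i,i+1\}$. Exchanging the steps $i$ and $i+1$ is an involution of $\{\sigma\in[\gamma]\mid M_{\sigma,\omega}=1\}$, and it changes $\sgn(\sigma)$ since these steps are opposite. So $(v_\gamma M)_\omega=0$, as claimed.

The $v_\gamma$ are $\#\LP_\vs$ nonzero vectors with disjoint supports, so they form a basis of $H$. Since $v_\gamma(\imath(\gamma))=1$, every $v\in H$ equals $\sum_\gamma v(\imath(\gamma))\,v_\gamma$. The row of $M^{-1}$ indexed by $\imath(\alpha)$ belongs to $H$. Inserting its expansion into~\eqref{eq:Zunfused} gives~\eqref{eq:regroup}.

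By Lemma~\ref{lem:continuity} and Definition~\ref{def:blocks}, the function $\Delta_\vs^{-1/2}\,\cZ_{\imath(\alpha)}$ thus extends continuously to $\fY_\vs$, and its value at $x^\vs$ is $\sum_\gamma M^{-1}_{\imath(\alpha),\imath(\gamma)}\,\#[\gamma]\,\cU_\gamma(x)$. This is~\eqref{eq:Z}, by Theorem~\ref{thm:KW}.
\end{proof}

\subsection{Connection probabilities for general valences (Theorem~\ref{thm:main})}\label{subsec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\sigma\coloneqq\imath(\beta)$ and $\omega\coloneqq\imath(\alpha)$. The steps of $\sigma$ are constant on blocks, so
\begin{align*}
f(\xi)\coloneqq\PR^\xi_\sigma[\vartheta=\omega]
\end{align*}
is defined for all $\xi\in\fY_\vs$. By~\eqref{eq:dictionary}, $f(x^\vs)$ is the left side of~\eqref{eq:main}. By Lemma~\ref{lem:regroup} and~\eqref{eq:sloped}, the ratio $M_{\sigma,\omega}\,\cZ_\omega/\cU_\sigma$ extends to a continuous function $F$ on $\fY_\vs$, and $F(x^\vs)$ is the right side of~\eqref{eq:main}. We show that $f(\xi)=F(\xi)$ for all $\xi\in\fY_\vs$, by induction on the number of \emph{ties} of $\xi$, that is, of indices $i$ with $\xi_i=\xi_{i+1}$.

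If there are no ties, this is Corollary~\ref{cor:unfused}. Otherwise, choose $j$ with $\xi_j=\xi_{j+1}$, and let $S_\epsilon$ be the first time when $\eta_j$ reaches distance $\epsilon$ from $\xi_j$. If $\epsilon>0$ is smaller than all nonzero gaps of $\xi$, then $0<S_\epsilon<T$. By~\ref{L2}, the point $X(S_\epsilon)$ lies in $\fY_\vs$ and has fewer ties than $\xi$. Proposition~\ref{prop:level}\ref{it:markov} and the induction hypothesis give
\begin{align*}
f(\xi)=\EX^\xi_\sigma\big[f(X(S_\epsilon))\big]=\EX^\xi_\sigma\big[F(X(S_\epsilon))\big].
\end{align*}
As $\epsilon\downarrow0$, we have $S_\epsilon\downarrow0$, and so $X(S_\epsilon)\to\xi$ almost surely by~\ref{L1}. Since $F$ is continuous and $F(X(S_\epsilon))=f(X(S_\epsilon))\in[0,1]$, bounded convergence yields $f(\xi)=F(\xi)$. Taking $\xi=x^\vs$ proves~\eqref{eq:main}.
\end{proof}

\begin{thebibliography}{BPW21}

\bibitem[ALS20]{ALS20}
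Juhan Aru, Titus Lupu, and Avelio Sep\'ulveda.
The first passage sets of the 2D Gaussian free field: convergence and isomorphisms.
\emph{Comm. Math. Phys.}, 375(3):1885--1929, 2020.

\bibitem[ALS22]{ALS22}
Juhan Aru, Titus Lupu, and Avelio Sep\'ulveda.
Extremal distance and conformal radius of a $\mathrm{CLE}_4$ loop.
\emph{Ann. Probab.}, 50(2):509--558, 2022.

\bibitem[BPW21]{BPW21}
Vincent Beffara, Eveliina Peltola, and Hao Wu.
On the uniqueness of global multiple SLEs.
\emph{Ann. Probab.}, 49(1):400--434, 2021.

\bibitem[Dub09a]{Dub09a}
Julien Dub\'edat.
Duality of Schramm-Loewner evolutions.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 42(5):697--724, 2009.

\bibitem[Dub09b]{Dub09b}
Julien Dub\'edat.
SLE and the free field: partition functions and couplings.
\emph{J. Amer. Math. Soc.}, 22(4):995--1054, 2009.

\bibitem[Dur19]{Dur19}
Rick Durrett.
\emph{Probability: theory and examples}, fifth edition.
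Cambridge University Press, 2019.

\bibitem[HLW26]{HLW26}
Chongzhi Huang, Mingchang Liu, and Hao Wu.
Gaussian free field in annulus: BPZ equations and crossing probabilities for level lines.
Preprint in arXiv:2607.27786, 2026.

\bibitem[Kar26]{Kar26}
Alex Karrila.
A new computation of pairing probabilities in several multiple-curve models.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, to appear, 2026. Preprint in arXiv:2208.06008.

\bibitem[KKP20]{KKP20}
Alex Karrila, Kalle Kyt\"ol\"a, and Eveliina Peltola.
Boundary correlations in planar LERW and UST.
\emph{Comm. Math. Phys.}, 376(3):2065--2145, 2020.

\bibitem[KP16]{KP16}
Kalle Kyt\"ol\"a and Eveliina Peltola.
Pure partition functions of multiple SLEs.
\emph{Comm. Math. Phys.}, 346(1):237--292, 2016.

\bibitem[KPS26]{KPS26}
Alex Karrila, Eveliina Peltola, and Lukas Schoug.
Level lines of the Gaussian free field and $c=1$ degenerate conformal blocks.
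Preprint in arXiv:2606.22228, 2026.

\bibitem[KW11]{KW11}
Richard~W. Kenyon and David~B. Wilson.
Double-dimer pairings and skew Young diagrams.
\emph{Electron. J. Combin.}, 18(1):P130, 2011.

\bibitem[Law05]{Law05}
Gregory~F. Lawler.
\emph{Conformally invariant processes in the plane}.
American Mathematical Society, 2005.

\bibitem[LLW26]{LLW26}
Mingchang Liu, Titus Lupu, and Hao Wu.
Gaussian free field with logarithmic singularities and reduced Green's energy.
Preprint in arXiv:2610.07272, 2026.

\bibitem[LPR25]{LPR25}
Augustin Lafay, Eveliina Peltola, and Julien Roussillon.
Fused Specht polynomials and $c=1$ degenerate conformal blocks.
\emph{Trans. Amer. Math. Soc. Ser. B}, 12:1043--1100, 2025.

\bibitem[LW21]{LW21}
Mingchang Liu and Hao Wu.
Scaling limits of crossing probabilities in metric graph GFF.
\emph{Electron. J. Probab.}, 26(37):1--46, 2021.

\bibitem[PW19]{PW19}
Eveliina Peltola and Hao Wu.
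Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF.
\emph{Comm. Math. Phys.}, 366(2):469--536, 2019.

\bibitem[SS13]{SS13}
Oded Schramm and Scott Sheffield.
A contour line of the continuum Gaussian free field.
\emph{Probab. Theory Related Fields}, 157(1):47--80, 2013.

\bibitem[SW05]{SW05}
Oded Schramm and David~B. Wilson.
SLE coordinate changes.
\emph{New York J. Math.}, 11:659--669, 2005.

\bibitem[WW17]{WW17}
Menglu Wang and Hao Wu.
Level lines of Gaussian free field I: Zero-boundary GFF.
\emph{Stochastic Process. Appl.}, 127(4):1045--1124, 2017.

\end{thebibliography}

\end{document}
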